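\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dd}{\partial}
\newcommand{\di}{\tilde\partial^{-1}}
\newcommand{\sg}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\sgn}{sgn}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\title[Continuum Calogero--Moser models]{A short proof of the Hamiltonian formulation and well-posedness of continuum Calogero--Moser models}
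\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Killip, Marsden, and Vi\c{s}an showed that the continuum Calogero--Moser models on the line and the torus are Hamiltonian systems on the Hardy space $L^2_+$ and are globally well-posed there with equicontinuous orbits, provided the mass is below $2\pi$ in the focusing case. We give a short, self-contained proof of these results, treating both geometries at once.

The Hamiltonian vector field is identified by a pointwise identity. Well-posedness follows from an explicit stability estimate, obtained by shifting two solutions in frequency and summing a telescoping series. Neither commuting flows nor compactness arguments for solutions are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the line, the continuum Calogero--Moser models are the equations
\begin{equation}\label{CCMR}\tag{CCM${}_\R$}
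iq_t=-q_{xx}+2i\sg q\,\dd_xC_+(|q|^2).
\end{equation}
The unknown $q(t)$ lies in the Hardy space $L^2_+$, and $C_+$ is the orthogonal projection onto this space. The choice $\sg=1$ gives the focusing model of Abanov, Bettelheim, and Wiegmann \cite{ABW}, while $\sg=-1$ gives the defocusing model of Pelinovsky \cite{Pel}. We write
\[
M(q):=\int|q|^2\,dx,\qquad B_M:=\{q\in L^2_+:M(q)<M\},\qquad
M_*:=\begin{cases}2\pi&\text{if }\sg=1,\\ \infty&\text{if }\sg=-1.\end{cases}
\]

Killip, Marsden, and Vi\c{s}an \cite{KMV} gave these models a Hamiltonian formulation on $L^2_+$, both on $\R$ and on $\T=\R/2\pi\Z$. It is based on the $2$-form
\begin{equation}\label{omega}
\omega_q(f,g):=\Re\lan f,ig\ran+2\sg\int\Re(\bar qf)\,\di\Re(\bar qg)\,dx,
\end{equation}
where $\di$ is the antisymmetric primitive recalled in Section~\ref{S:2}. The purpose of this paper is to give simpler proofs of their three main theorems.

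\begin{theorem}[Hamiltonian formulation on $\R$]\label{T:R}
On the line, $\omega$ is a strong symplectic form on $B_{M_*}$. If $\sg=1$ and $M>M_*$, it is degenerate at some point of $B_M$. The flow \eqref{CCMR} is generated by
\[
H(q)=\tfrac12\|q'-i\sg qC_+(|q|^2)\|_{L^2}^2 .
\]
\end{theorem}

Here \emph{strong} means that $g\mapsto\omega_q(\cdot,g)$ is an isomorphism from $L^2_+$ onto its real dual. We say that $H$ \emph{generates} $q_t=X_H(q)$ if $dH|_q(f)=\omega_q(f,X_H(q))$ for all $q\in H^2_+$ and $f\in H^1_+$.

The Hamiltonian on the torus involves the momentum
\begin{equation}\label{Pdef}
P(q):=-\tfrac12\lan q,\Lc_qq\ran-\tfrac{\sg}{4\pi}M(q)^2,\qtq{where}\Lc_q:=-i\dd_x-\sg qC_+\bar q
\end{equation}
is the Lax operator.

\begin{theorem}[Hamiltonian formulation on $\T$]\label{T:T}
On the torus, $\omega$ is a strong symplectic form on $B_{M_*}$. If $\sg=1$ and $M>M_*$, it is degenerate at some point of $B_M$. The Hamiltonian
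\[
H(q)=\tfrac12\|q'-i\sg qC_+(|q|^2)\|_{L^2}^2-\tfrac{3\sg}{2\pi}P(q)M(q)-\tfrac1{8\pi^2}M(q)^3
\]
generates the flow
\begin{equation}\label{CCMT}\tag{CCM${}_\T$}
iq_t=-q_{xx}+2i\sg q\,\dd_xC_+(|q|^2)-\tfrac{i\sg}{\pi}M(q)q_x .
\end{equation}
\end{theorem}

\begin{theorem}[Well-posedness]\label{T:GWP}
Both \eqref{CCMR} and \eqref{CCMT} are globally well-posed on $B_{M_*}$. If $M<M_*$ and $Q\subset B_M$ is $L^2$-equicontinuous, then so is $\{q(t):q(0)\in Q,\ t\in\R\}$.
\end{theorem}

Well-posedness has its usual meaning at this regularity. Data in $H^\infty_+\cap B_{M_*}$ have unique global smooth solutions, and the resulting flow extends uniquely to a continuous map $B_{M_*}\to C([-T,T];L^2_+)$ for every $T>0$. The extension obeys the group law, conserves mass, and solves the equation in $C^1_tH^{-3}$.

In \cite{KMV}, the Hamiltonian vector fields are found by computing the symplectic gradient of $\lan q,(\Lc_q+\kappa)^{-1}q\ran$ and expanding in $\kappa$. Theorem~\ref{T:GWP} is then proved by the method of commuting flows. This requires a uniform comparison of the operator domains of $\Lc_q$ and $\Lc_0$, Poisson commutativity of the conserved quantities, renormalized Hamiltonians, and convergence of their vector fields. We use none of these, and we do not revisit the commutativity.

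Well-posedness in $L^2_+$ was first proved by Badreddine \cite{Bad} on the torus and by Killip, Laurens, and Vi\c{s}an \cite{KLV} on the line. Both papers identify weak limits of smooth solutions through an explicit formula of the kind found by G\'erard \cite{Ger}, and then rule out a loss of mass. In \cite{Bad} this is done with the eigenfunctions of $\Lc_q$; see also the stability principle of \cite{GL2}. In \cite{KLV} it is done with a conserved trace, which gives equicontinuity, and a separate proof of tightness. Quantitative comparisons of the explicit formula on the torus for two different Lax operators appear in the numerical analysis of \cite{ABCD}, for data in $H^s$ with $s>1$. Convergence for $L^2$ data is treated in \cite{ABL}.

Our proof of Theorem~\ref{T:GWP} starts from the identity behind Badreddine's formula, which describes how the unit frequency shift evolves under the flow. We add two observations. First, on the line, the same identity holds for a shift by $h$ up to an error $O(h^2|t|)$ in operator norm, with a constant depending only on the mass. Second, the identity can be used to compare the unitary propagators of two solutions directly. For solutions $q,p$ of \eqref{CCMR} in $B_M$, with $\delta=\|q(0)-p(0)\|_{L^2}$, this gives
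\[
\|q(t)-p(t)\|_{L^2}\leq\delta+2\|1_{[K,\infty)}(-i\dd_x)q(0)\|_{L^2}+C_MK^{\frac12}(|t|\delta)^{\frac14}\qtq{for all}K\geq1.
\]
The same holds on the torus in a moving frame. Equicontinuity comes from applying the propagator to the low-frequency part of the data, which requires only the quadratic form of $\Lc_q$.

The other ingredients are streamlined versions of known arguments. They are proved in full and credited where they occur.

Section~\ref{S:2} fixes notation, and Section~\ref{S:3} proves the inequality responsible for the threshold $2\pi$. Sections~\ref{S:4} and~\ref{S:5} prove Theorems~\ref{T:R} and~\ref{T:T}. Section~\ref{S:6} constructs smooth solutions, and Section~\ref{S:7} proves Theorem~\ref{T:GWP}.

\section{Notations}\label{S:2}

We write $\lan f,g\ran=\int\bar fg\,dx$, $\|f\|=\|f\|_{L^2}$, $D=-i\dd$, and $\widehat f(\xi)=\frac1{2\pi}\int e^{-i\xi x}f\,dx$. On the torus, integrals in frequency are taken with respect to counting measure on $\Z$. In both geometries, $\|f\|^2=2\pi\int|\widehat f\,|^2\,d\xi$ and $\widehat{fg}=\widehat f*\widehat g$.

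The space $L^2_+$ consists of those $f\in L^2$ with $\widehat f(\xi)=0$ for $\xi<0$. We set $H^s_+=H^s\cap L^2_+$ and $H^\infty_+=\bigcap_sH^s_+$. The projection onto frequencies in $[0,N)$ is denoted $\Pi_N$. A bounded set $Q\subset L^2_+$ is \emph{equicontinuous} if $\sup_{q\in Q}\|q(\cdot+y)-q\|\to0$ as $y\to0$. By Plancherel's theorem, this is equivalent to
\begin{equation}\label{equi}
\lim_{N\to\infty}\,\sup_{q\in Q}\|(1-\Pi_N)q\|=0.
\end{equation}

To treat the two geometries together, let $\vt=0$ on $\R$ and $\vt=1$ on $\T$. Then the frequency interval $[0,\xi]$ has measure $\xi+\vt$. We define
\[
\|f\|_*^2:=\lan f,(D+\vt)f\ran\qtq{and}\mu:=\tfrac{\vt}{2\pi}M(q).
\]

The operator $\di$ is convolution with $\frac12\sgn(x)$ on $\R$, and with the periodic extension of $\frac12(1-\frac x\pi)$, $0<x<2\pi$, on $\T$. These kernels are bounded, real, and odd. Thus $\di:L^1\to L^\infty$ is bounded, and for $a,b\in L^1$ and $j\in W^{1,1}$,
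\begin{equation}\label{prim}
\int a\,\di b\,dx=-\int b\,\di a\,dx\qtq{and}\di(j')=j-\tfrac\vt{2\pi}\int j\,dx.
\end{equation}

\section{The quadratic form of the Lax operator}\label{S:3}

The next lemma is the sharp inequality of G\'erard and Lenzmann \cite{GL} and Badreddine \cite{Bad}. As observed in \cite{KMV}, it is a form of Carleman's inequality \cite{Car}.

\begin{lemma}\label{L:sharp}
Let $q,u\in L^2_+$, $f\in H^1_+$, and $w=e^{i\vt x}qu$. Then
\begin{equation}\label{sharp}
0\leq\lan w,i\di w\ran\leq\tfrac{M(q)}{2\pi}\|u\|^2\qtq{and}\|C_+(\bar qf)\|^2\leq\tfrac{M(q)}{2\pi}\|f\|_*^2.
\end{equation}
\end{lemma}

\begin{proof}
By density, we may assume that $\widehat q,\widehat u\in C^\infty_c(0,\infty)$ on $\R$, and that they are finitely supported on $\T$. By Cauchy--Schwarz on $[0,\xi]$,
\[
\lan w,i\di w\ran=2\pi\int_{\xi\geq0}\frac{|\widehat{qu}(\xi)|^2}{\xi+\vt}\,d\xi
\leq2\pi\iint|\widehat q(\xi-\eta)\widehat u(\eta)|^2\,d\eta\,d\xi=\tfrac{M(q)}{2\pi}\|u\|^2.
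\]
This proves the first claim. It also gives $|\lan u,C_+(\bar qf)\ran|^2=|\lan qu,f\ran|^2\leq\frac{M(q)}{2\pi}\|u\|^2\|f\|_*^2$, which is the second.
\end{proof}

Since $\lan g,\Lc_qf\ran=\lan g,Df\ran-\sg\lan C_+(\bar qg),C_+(\bar qf)\ran$, we obtain the following at once.

\begin{corollary}
Fix $M<M_*$. For $q,p\in B_M$ and $f,g\in H^1_+$,
\begin{gather}
\lan f,(\Lc_q+\vt)f\ran\simeq_M\|f\|_*^2,\label{coercive}\\
|\lan g,(\Lc_q-\Lc_p)f\ran|\lesssim_M\|q-p\|\,\|g\|_*\|f\|_*.\label{Ldiff}
\end{gather}
\end{corollary}

\section{Construction of the symplectic form}\label{S:4}

\begin{proposition}\label{P:symp}
In both geometries, $\omega$ is a strong symplectic form on $B_{M_*}$. If $\sg=1$, it is degenerate at a point of mass $2\pi$.
\end{proposition}

The nondegeneracy argument below condenses that of \cite[\S4]{KMV}, and the degenerate points are taken from there.

\begin{proof}
The first term in \eqref{omega} is a constant $2$-form. The second is the pullback, under the smooth map $q\mapsto\frac12|q|^2$, of the constant $2$-form $2\sg\int a\,\di b\,dx$ on real-valued $L^1$. Hence $\omega$ is a smooth closed $2$-form.

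We have $\omega_q(f,g)=\Re\lan f,\Omega g\ran$, where
\[
\Omega g=C_+v,\qquad v:=ig+2\sg q\phi,\qquad\phi:=\di\Re(\bar qg).
\]
The operator $q\di\bar q$ and its companion $q\di q$ have square-integrable kernels. Thus the real-linear map $-i\Omega$ is a compact perturbation of the identity. By the Fredholm alternative, it suffices to show that $\Omega$ is injective for $q\in B_{M_*}$.

Suppose $\Omega g=0$. Then $v\perp L^2_+$, so $\bar v=e^{i\vt x}u$ for some $u\in L^2_+$. Let $w=q\bar v$. As $\phi$ is real, $\Im w=-\Re(\bar qg)$, and so $2\phi=i\di(w-\bar w)$. Using $v\perp ig$ and then \eqref{prim},
\[
\|v\|^2=\lan v,2\sg q\phi\ran=i\sg\int w\,\di(w-\bar w)\,dx=\sg\lan w,i\di w\ran.
\]
By \eqref{sharp}, this forces $v=0$ if $\sg=-1$ or $M(q)<2\pi$. Then $w=0$, so $\phi=0$, and so $g=0$.

Finally, let $\sg=1$. On $\T$, take $q=1$ and $g=ie^{ix}$. Then $\phi=\cos x$ and $v=e^{-ix}$. On $\R$, take $q=\frac{\sqrt2}{x+i}$ and $g=q'+\frac i2q$. Then $\phi=\frac12|q|^2$ and
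\[
v=iq'-\tfrac12q+|q|^2q=-\tfrac1{\sqrt2\,(x-i)}.
\]
In both cases $M(q)=2\pi$, $g\neq0$, and $\Omega g=C_+v=0$.
\end{proof}

\section{The Hamiltonian vector field}\label{S:5}

For $q\in H^2_+$, we write
\[
r=|q|^2,\quad J=\Im(\bar qq'),\quad j=\tfrac\sg2r^2-J,\quad\rho=C_+r,\quad X=iq''+2\sg q\rho'.
\]
Note that $\bar qq'=\frac12r'+iJ$. Moreover, $2\rho=r+\mu+i\tau$, where $\tau$ is real and $\tau'=|D|r$. In particular, $\int r\rho\,dx=\|\rho\|^2=\frac12\int r^2\,dx+\frac12\mu M$, where $M=M(q)$ throughout this section. So on the torus \eqref{Pdef} reads
\begin{equation}\label{P}
P=\tfrac12\int j\,dx-\tfrac\sg4\mu M.
\end{equation}
We use \eqref{P} to define $P$ on the line, where $\mu=0$. In both geometries, the Hamiltonian and the equation are then
\[
H=\tfrac12\|q'-i\sg q\rho\|^2-3\sg\mu P-\tfrac12\mu^2M\qtq{and}q_t=X-2\sg\mu q'.
\]

We first expand $H$. An equivalent expansion appears in \cite[Lemma~5.3]{KMV}.

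\begin{lemma}\label{L:H}
We have $H=H_0-2\sg\mu P-\frac16\mu^2M$, where
\[
H_0:=\int\tfrac12|q'|^2-\tfrac\sg2rJ-\tfrac\sg4r|D|r+\tfrac16r^3\,dx.
\]
\end{lemma}

\begin{proof}
The cross term in $\|q'-i\sg q\rho\|^2$ is $-\sg$ times
\[
\Re\lan q',2iq\rho\ran=\Re\int(J+\tfrac i2r')(r+\mu+i\tau)\,dx=\int(r+\mu)J+\tfrac12r|D|r\,dx.
\]
The function $F=r-\mu+i\tau$ has only positive frequencies, so $\int F^2\,dx=\int F^3\,dx=0$. Taking real parts yields
\[
\int r\tau^2\,dx=\int\tfrac13(r-\mu)^3+\mu(r-\mu)^2\,dx=\tfrac13\int r^3\,dx-\tfrac13\mu^2M.
\]
Therefore
\[
\|q\rho\|^2=\tfrac14\int r(r+\mu)^2+r\tau^2\,dx=\int\tfrac13r^3+\tfrac12\mu r^2\,dx+\tfrac16\mu^2M.
\]
Adding these and using \eqref{P}, we get
\[
\tfrac12\|q'-i\sg q\rho\|^2=H_0+\tfrac\sg2\mu\int j\,dx+\tfrac1{12}\mu^2M=H_0+\sg\mu P+\tfrac13\mu^2M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:R} and~\ref{T:T}]
By Proposition~\ref{P:symp}, it remains to show that $dH(f)=\omega_q(f,X-2\sg\mu q')$ for $f\in H^1_+$.

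Writing $\int rJ\,dx=\frac12\lan q^2,D(q^2)\ran$ and differentiating term by term, we find
\[
dH_0(f)=\Re\lan f,G\ran\qtq{with}G=-q''+2i\sg rq'-\sg q|D|r+r^2q.
\]
On the other hand, $\Re(\bar qX)=-J'+\sg rr'=j'$. Since $2i\rho'=ir'-|D|r$ and $ir'-2J=2i\bar qq'$, we have the pointwise identity
\[
iX+2\sg qj=-q''+\sg q(ir'-2J)-\sg q|D|r+r^2q=G.
\]
Now use \eqref{prim}, \eqref{P}, and $d\mu(f)=\frac\vt\pi\Re\lan f,q\ran$ to obtain
\[
\omega_q(\cdot,X)=dH_0-\sg\Bigl(\int j\,dx\Bigr)d\mu=dH_0-2\sg P\,d\mu-\tfrac16d(\mu^2M).
\]
Likewise, $\Re(\bar qq')=\frac12r'$ gives
\[
\omega_q(f,q')=\Re\lan f,iq'+\sg(r-\mu)q\ran=dP(f).
\]
Hence $\omega_q(\cdot,X-2\sg\mu q')=d\bigl(H_0-2\sg\mu P-\frac16\mu^2M\bigr)$, which is $dH$ by Lemma~\ref{L:H}.
\end{proof}

\section{Global well-posedness for smooth data}\label{S:6}

Until the last paragraph of Section~\ref{S:7}, we study the following equation in both geometries:
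\begin{equation}\label{flow}
q_t=\Pc_qq,\qtq{where}\Pc_q:=i\dd^2+2\sg W\qtq{and}W:=q\dd C_+\bar q.
\end{equation}
This is \eqref{CCMR} on the line, and it is \eqref{CCMT} in a moving frame on the torus. The operator $\Pc_q$, taken from \cite{KLV}, is antisymmetric. We also write $V:=qC_+\bar q$, so that $\Lc_q=D-\sg V$.

The next result is known \cite{Bad,GL,KLV}; see also \cite{Zha}. We include a proof so that nothing is assumed. Its last two steps follow \cite{GL}.

\begin{proposition}\label{P:smooth}
For each $q_0\in H^\infty_+\cap B_{M_*}$, there is a unique solution $q\in C^1(\R;H^\infty_+)$ of \eqref{flow} with $q(0)=q_0$. Moreover, there are unitary operators $U(t)$ on $L^2_+$, each mapping $H^\infty_+$ onto itself, such that $U(0)=1$ and, on $H^\infty_+$,
\begin{equation}\label{U}
\dd_tU=\Pc_{q(t)}U,\qquad\Lc_{q(t)}U=U\Lc_{q_0},\qquad q(t)=U(t)q_0.
\end{equation}
\end{proposition}

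\begin{proof}
For $u,v,f\in H^2_+$, the Fourier transform of $uC_+(\bar vf)$ at $\xi$ is
\begin{equation}\label{symbol}
\iint_{a,b,\zeta\geq0}\widehat u(a)\,\overline{\widehat v(b)}\,\widehat f(\eta)\,d\zeta\,db,\qtq{where}\xi=\zeta+a\qtq{and}\eta=\zeta+b.
\end{equation}
For $u\dd C_+(\bar vf)$, the integrand has an extra factor $i\zeta$. Note that $\zeta\leq\eta$.

\emph{Step 1: Local solutions.} Let $\Lambda=(1+D)^k$ with $k\geq2$ an integer. As $|\xi-\eta|\leq a+b$ and $\xi\leq a+\eta$,
\[
\zeta\,\bigl|(1+\xi)^k-(1+\eta)^k\bigr|\lesssim_k(1+b)\bigl[(1+a)^k(1+\eta)+(1+a)(1+\eta)^k\bigr].
\]
Young's inequality and the bound $\|(1+\xi)\widehat f\,\|_{L^1}\lesssim\|f\|_{H^2}$ now give
\begin{gather}
\|[\Lambda,W]q\|\lesssim_k\|q\|_{H^2}^2\|q\|_{H^k},\label{tame}\\
\|(\Pc_q-\Pc_p)p\|\lesssim\bigl(\|q\|_{H^2}^2+\|p\|_{H^2}^2\bigr)\|q-p\|.\label{lip}
\end{gather}

Let $q_N$ solve the ordinary differential equation $\dd_tq_N=\Pi_N\Pc_{q_N}q_N$ in $\Pi_NL^2_+$, with data $\Pi_Nq_0$. By antisymmetry and \eqref{tame},
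\[
\bigl|\tfrac d{dt}\|\Lambda q_N\|^2\bigr|\lesssim_k\|q_N\|_{H^2}^2\|\Lambda q_N\|^2.
\]
Taking $k=2$ first, we see that every $H^k$ norm is bounded uniformly in $N$, on a time interval depending only on an upper bound for $\|q_0\|_{H^2}$. On this interval, $(1-\Pi_N)\Pc_{q_N}q_N$ is $O(1/N)$ in $L^2$. So antisymmetry and \eqref{lip} give
\[
\bigl|\tfrac d{dt}\|q_N-q_{N'}\|\bigr|\lesssim\|q_N-q_{N'}\|+N^{-1}\qtq{for}N'\geq N.
\]
By Gronwall's inequality and interpolation, $q_N$ converges to a solution in every $C_tH^k$. The same difference estimate, without the term $N^{-1}$, proves uniqueness.

\emph{Step 2: The Lax equation.} We have
\[
[\Pc_q,\Lc_q]=-i\sg\bigl([\dd^2,V]-2[\dd,W]\bigr)-2[W,V].
\]
In the notation of \eqref{symbol}, the operator in parentheses has multiplier $-(\xi-\eta)(\xi+\eta-2\zeta)=b^2-a^2$. Thus it equals $q''C_+\bar q-qC_+\bar q''$. As $r'=\rho'+\bar\rho'$ and $\rho'\in H^\infty_+$,
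\[
[W,V]=qC_+r'C_+\bar q=q\rho'C_+\bar q+qC_+\overline{q\rho'}.
\]
Therefore $[\Pc_q,\Lc_q]=-\sg(q_tC_+\bar q+qC_+\bar q_t)=\dd_t\Lc_q$.

\emph{Step 3: The propagator.} The antisymmetric operator
\[
B:=\Pc_q+i\Lc_q^2=\sg(qC_+\bar q'-q'C_+\bar q)+iV^2
\]
is bounded on every $H^k_+$ and is norm-continuous in $t$. Hence $\dd_tY=BY$, $Y(0)=1$, has a solution that is unitary on $L^2_+$ and invertible on every $H^k_+$. By Step~2, $\dd_t\Lc_q=[B,\Lc_q]$, and so $\Lc_{q(t)}Y=Y\Lc_{q_0}$.

As $V$ is bounded on every $H^k_+$, the operator $\Lc_{q_0}$ is selfadjoint on $H^1_+$ and its $k$th power has domain $H^k_+$. Thus $U(t):=Y(t)\exp(-it\Lc_{q_0}^2)$ maps $H^\infty_+$ onto itself and obeys the first two identities in \eqref{U}. The third holds because $\lan U(t)f,q(t)\ran$ is constant for each $f\in H^\infty_+$.

\emph{Step 4: Global bounds.} By \eqref{U}, every $\lan q,\Lc_q^nq\ran$ is conserved. The cases $n=0,1$ bound $\|q\|$ and, by \eqref{coercive}, also $\|q\|_*$. The case $n=2$ and \eqref{sharp} then give
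\[
\|q'\|\leq\|\Lc_qq\|+\|q\|_{L^\infty}\|C_+(\bar qq)\|\lesssim1+\|q\|_{H^1}^{1/2},
\]
so $\|q\|_{H^1}$ is bounded. Hence $V$ is uniformly bounded on $L^2_+$ and on $H^1_+$, and
\[
\|q\|_{H^2}\lesssim\|\Lc_qq\|_{H^1}+\|q\|_{H^1}\lesssim\|\Lc_q^2q\|+\|\Lc_qq\|+\|q\|_{H^1}\lesssim1.
\]
Step~1 can therefore be iterated indefinitely.
\end{proof}

\section{Global well-posedness}\label{S:7}

Fix $M<M_*$. All implicit constants in this section depend only on $M$. For $q_0\in H^\infty_+\cap B_M$, let $U_q=U_q(t)$ be the propagator of Proposition~\ref{P:smooth}. By \eqref{U} and \eqref{coercive}, for all $f\in H^\infty_+$, $t\in\R$, and $N>0$,
\begin{equation}\label{Ubound}
\|U_qf\|_*\simeq\|f\|_*\qtq{and so}\|(1-\Pi_N)U_qf\|\lesssim N^{-\frac12}\|f\|_*.
\end{equation}

Let $h=1$ on $\T$, and let $h>0$ be arbitrary on $\R$. Let $S$ be multiplication by $e^{ihx}$ on $L^2_+$, and write $\Pi=\Pi_h=1-SS^*$. The adjoint $S^*$ shifts frequencies down by $h$ and discards those that become negative. It preserves $H^\infty_+$ and increases neither $\|\cdot\|$ nor $\|\cdot\|_*$. Set
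\[
\Sigma_q:=U_q^*S^*U_q\qtq{and}\eps:=\begin{cases}h^2&\text{on }\R,\\0&\text{on }\T.\end{cases}
\]
On the torus, the next lemma is the exact identity behind the explicit formula of \cite{Bad}.

\begin{lemma}\label{L:shift}
With errors measured in the operator norm on $L^2_+$,
\[
\Pi U_q=\Pi+O(|t|\eps)\qtq{and}\Sigma_q=e^{-ith(2\Lc_{q_0}+h)}S^*+O(|t|\eps).
\]
\end{lemma}

\begin{proof}
Let $E:=q\dd\,\Pi C_+\bar q$. As $|\widehat{\bar qf}|\leq\|q\|\|f\|$,
\[
\|Ef\|\leq\|q\|\,\|\dd\,\Pi C_+(\bar qf)\|_{L^\infty}\leq\|q\|^2\|f\|\int_{[0,h)}\xi\,d\xi\lesssim\eps\|f\|.
\]
Multiplication by $q$ does not lower frequencies, so $\Pi q=\Pi q\Pi$ on $H^\infty_+$. Thus $\Pi\Pc_q=-iD^2\Pi+2\sg\Pi E=O(\eps)$. Integrating $\dd_t(\Pi U_q)=\Pi\Pc_qU_q$ proves the first claim.

Next, $S^*\dd=(\dd+ih)S^*$, the operator $S^*$ commutes with $C_+\bar q$, and $S^*qS=q$. Inserting $1=SS^*+\Pi$ after the first factor of $W$ gives
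\[
S^*W=(W+ihV)S^*+S^*E,\qtq{and so}[S^*,\Pc_q]=-ih(2\Lc_q+h)S^*+2\sg S^*E.
\]
By \eqref{U}, it follows that on $H^\infty_+$,
\[
\dd_t\Sigma_q=U_q^*[S^*,\Pc_q]U_q=-ih(2\Lc_{q_0}+h)\Sigma_q+O(\eps).
\]
As $\Sigma_q(0)=S^*$, the second claim follows from Duhamel's formula.
\end{proof}

We now come to the key estimate.

\begin{proposition}\label{P:stab}
Let $q_0,p_0\in H^\infty_+\cap B_M$ and $\delta=\|q_0-p_0\|$. For all $f\in H^\infty_+$ and $t\in\R$,
\[
\|U_q(t)f-U_p(t)f\|\lesssim(|t|\delta)^{\frac14}\|f\|_*.
\]
\end{proposition}

\begin{proof}
We may assume $t\delta\neq0$. For $f,g\in H^\infty_+$, let
\[
\Delta(g,f):=\lan U_pg,U_qf\ran-\lan g,f\ran,\qtq{so that}\|U_qf-U_pf\|^2=-2\Re\Delta(f,f).
\]
Insert $1=\Pi+SS^*$ in both inner products and use $S^*U_q=U_q\Sigma_q$. This gives
\begin{align*}
\Delta(g,f)-\Delta(\Sigma_pg,\Sigma_qf)&=\bigl[\lan\Pi U_pg,\Pi U_qf\ran-\lan\Pi g,\Pi f\ran\bigr]\\
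&\quad+\bigl[\lan\Sigma_pg,\Sigma_qf\ran-\lan S^*g,S^*f\ran\bigr].
\end{align*}
By Lemma~\ref{L:shift}, up to an error $O(|t|\eps\|g\|\|f\|)$, the first bracket vanishes and the second equals
\[
\lan e^{-is\Lc_{p_0}}S^*g,e^{-is\Lc_{q_0}}S^*f\ran\Big|_{s=0}^{s=2th}
=i\int_0^{2th}\lan e^{-is\Lc_{p_0}}S^*g,(\Lc_{p_0}-\Lc_{q_0})e^{-is\Lc_{q_0}}S^*f\ran\,ds.
\]
Both unitary groups are uniformly bounded in $\|\cdot\|_*$, by \eqref{coercive}. So \eqref{Ldiff} yields
\begin{equation}\label{step}
|\Delta(g,f)-\Delta(\Sigma_pg,\Sigma_qf)|\lesssim|t|h\delta\,\|g\|_*\|f\|_*+|t|\eps\,\|g\|\|f\|.
\end{equation}

We apply \eqref{step} to the pairs $(\Sigma_p^kf,\Sigma_q^kf)$ for $0\leq k<n$, and write $N=nh$. The constants do not grow with $k$, because $\Sigma_q^k=U_q^*(S^*)^kU_q$. Indeed, \eqref{Ubound} gives
\[
\|\Sigma_q^kf\|\leq\|f\|,\qquad\|\Sigma_q^kf\|_*\lesssim\|f\|_*,\qquad\|\Sigma_q^nf\|=\|(1-\Pi_N)U_qf\|\lesssim N^{-\frac12}\|f\|_*,
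\]
and likewise for $p$. In particular, $|\Delta(\Sigma_p^nf,\Sigma_q^nf)|\lesssim N^{-1}\|f\|_*^2$. Summing the telescoping series, we obtain
\[
|\Delta(f,f)|\lesssim\bigl(N|t|\delta+N^{-1}\bigr)\|f\|_*^2+n\eps|t|\,\|f\|^2.
\]

On $\R$, fix $N=(|t|\delta)^{-1/2}$, take $h=N/n$, and let $n\to\infty$. Then $n\eps=N^2/n\to0$, and the claim follows. On $\T$, we have $\eps=0$, and we take $N=n=\lceil(|t|\delta)^{-1/2}\rceil$ if $|t|\delta\leq1$. If $|t|\delta>1$, the claim is trivial since $\|f\|\leq\|f\|_*$ on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:GWP}]
Let $q,p$ be smooth solutions of \eqref{flow} with data $q_0,p_0\in B_M$, and let $\delta=\|q_0-p_0\|$. Given $K\geq1$, set $f=\Pi_Kq_0$. Then $f\in H^\infty_+$ and $\|f\|_*\lesssim K^{1/2}$. Write
\begin{align*}
q(t)&=U_q(q_0-f)+U_qf,\\
q(t)-p(t)&=U_p(q_0-p_0)+(U_q-U_p)(q_0-f)+(U_q-U_p)f.
\end{align*}
Unitarity, \eqref{Ubound}, and Proposition~\ref{P:stab} show that for all $t\in\R$ and $N>0$,
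\begin{align}
\|(1-\Pi_N)q(t)\|&\leq\|(1-\Pi_K)q_0\|+C_M(K/N)^{\frac12},\label{tail}\\
\|q(t)-p(t)\|&\leq\delta+2\|(1-\Pi_K)q_0\|+C_MK^{\frac12}(|t|\delta)^{\frac14}.\label{modulus}
\end{align}

Now let $q_0\in B_M$ be arbitrary, and take any sequence in $H^\infty_+\cap B_M$ converging to it. This sequence satisfies \eqref{equi}. By \eqref{modulus}, with $K$ chosen large first, the corresponding solutions are Cauchy in $C([-T,T];L^2_+)$ for every $T$. Interlacing two sequences shows that the limit $q(t)$ depends only on $q_0$.

Conservation of mass, \eqref{tail}, and \eqref{modulus} all pass to the limit. By \eqref{modulus}, the data-to-solution map is continuous, and so the group law passes to the limit as well. By \eqref{tail} and \eqref{equi}, an equicontinuous subset of $B_M$ has an equicontinuous set of orbits.

Applying Cauchy--Schwarz in \eqref{symbol}, first in $b$ and then in $\zeta$, we see that the Fourier transform of $u\dd C_+(\bar vf)$ is $O\bigl((1+\xi)^{3/2}\|u\|\|v\|\|f\|\bigr)$. Thus $q\mapsto\Pc_qq$ is continuous from $L^2_+$ to $H^{-3}$. Passing to the limit in the integrated equation shows that $q$ solves \eqref{flow} in $C^1_tH^{-3}$. As $M<M_*$ was arbitrary, this proves the theorem for \eqref{CCMR}.

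On the torus, smooth solutions of both \eqref{flow} and \eqref{CCMT} conserve mass. Hence
\[
q(t,x)\mapsto q\bigl(t,x-\tfrac\sg\pi M(q)t\bigr)
\]
is a bijection from those of \eqref{flow} to those of \eqref{CCMT}. This map is continuous on $C([-T,T];L^2_+)$ and leaves $|\widehat q(t,\xi)|$ unchanged. Therefore all the conclusions carry over to \eqref{CCMT}.
\end{proof}

\end{document}
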